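\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}{Proposition}[section]
\newtheorem{prob}{Problem}

\begin{document}
\title{Spectral radius and regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Sauer problem asks for the maximum size of a graph of order $n$ with no $k$-regular subgraph, and its answer is known only up to a constant factor. In this paper, we study the spectral version of this problem. For every $k\geq 3$ and $n\geq C^k$, where $C$ is an absolute constant, we determine the unique graph with the maximum spectral radius. It is a complete split graph if $k$ is even, and the join of $K_{k-2}\cup K_1$ with a star forest if $k$ is odd. In both cases the spectral radius is about $\sqrt{(k-1)n}$. The exponential bound on $n$ is necessary: we prove that the maximum spectral radius is $(1+o(1))\sqrt{2kn}$ when $\log n\ll k\ll n$. As an application, we obtain asymptotically sharp bounds on the degrees of the regular subgraphs forced by a given spectral radius.
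\end{abstract}

\section{Introduction}
All graphs are finite and simple, $k\geq 3$ is an integer, and logarithms are natural unless a base is shown. A \textit{$k$-regular subgraph} is a nonempty subgraph, not necessarily spanning or induced, in which every vertex has degree $k$. Let $\mathcal{G}_{n,k}$ be the set of graphs of order $n$ with no $k$-regular subgraph.

In 1975, Erd\H{o}s and Sauer~\cite{Erdos} asked for the maximum number of edges of a graph in $\mathcal{G}_{n,k}$. Pyber~\cite{Pyber} proved the upper bound $O(k^2n\log n)$, and Pyber, R\"odl and Szemer\'edi~\cite{PRS} gave a construction with $\Omega(n\log\log n)$ edges. Janzer and Sudakov~\cite{JS} showed that $n\log\log n$ is the correct order for fixed $k$. R\"odl and Wysocka~\cite{RW} studied the problem when $k$ grows with $n$. Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} then proved that the average degree of a graph in $\mathcal{G}_{n,k}$ is $O(\min\{k\log(n/k),k^2\log\log n\})$ for $k\leq n/2$, and that this is tight up to a constant factor for almost all values of $k$.

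\medskip
The \textit{spectral radius} $\rho(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A(G)$. Brualdi and Solheid~\cite{BS} proposed maximizing the spectral radius over a given class of graphs, and Nikiforov~\cite{Nik1} developed this question for classes defined by forbidden subgraphs. For the class of Erd\H{o}s and Sauer it reads as follows.

\begin{prob}\label{prob1}
Determine $\rho(n,k)=\max\{\rho(G): G\in\mathcal{G}_{n,k}\}$, and characterize the extremal graphs.
\end{prob}

The graph $K_{k-1,n-k+1}$ shows that $\rho(n,k)\geq\sqrt{(k-1)(n-k+1)}$. Since $K_{k,k}$ is $k$-regular, the results of Babai and Guiduli~\cite{BG} and Nikiforov~\cite{Nik2} give $\rho(n,k)=O(n^{1-1/k})$ for fixed $k$. Combining~\cite{CJMM} with a bound of Hayes~\cite{Hayes} for graphs of small degeneracy gives the better estimate
$$\rho(n,k)=O\Big(\min\Big\{\sqrt{kn\log(n/k)},\ k\sqrt{n\log\log n}\Big\}\Big).$$
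Xu, Gao and Chang~\cite{XGC} found almost regular subgraphs in graphs with spectral radius at least $n^{1/2+\varepsilon}$. Byrne, Desai and Tait~\cite{BDT} described the spectral extremal graphs for many families with a linear Tur\'an number, but by~\cite{PRS} the $k$-regular graphs do not form such a family. To our knowledge, $\rho(n,k)$ has not been determined asymptotically for any $k\geq3$.

Write $\cup$ and $\vee$ for the disjoint union and the join. Let $F_{m,k}$ be the forest of order $m$ that consists of $\lfloor m/k\rfloor$ copies of $K_{1,k-1}$ and, if $k\nmid m$, one star on the remaining vertices. Here $K_1$ counts as a star. Define
$$G_{n,k}=\begin{cases}K_{k-1}\vee (n-k+1)K_1 & \mbox{if $k$ is even},\\ (K_{k-2}\cup K_1)\vee F_{n-k+1,k} & \mbox{if $k$ is odd}.\end{cases}$$
Our first result solves Problem~\ref{prob1} for every $k$ and all large $n$.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. Let $G$ be a graph of order $n\geq C^k$. If $\rho(G)\geq\rho(G_{n,k})$, then $G$ has a $k$-regular subgraph unless $G\cong G_{n,k}$.
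\end{thm}

The condition is tight, because $G_{n,k}\in\mathcal{G}_{n,k}$ (see Lemma~\ref{lem:free}). For fixed $k$, Lemma~\ref{lem:join} gives
$$\rho(G_{n,k})=\sqrt{(k-1)n}+\frac{k-2}{2}+\theta_k+O(n^{-1/2}),$$
where $\theta_k=0$ for even $k$ and $\theta_k=\frac{1}{k(k-1)}$ for odd $k$. Splitting off the edges of the join also shows that
\begin{equation}\label{eq:crude}
\rho(G_{n,k})\leq\sqrt{kn}+k .
\end{equation}

For smaller $n$ the answer changes by a factor of $\sqrt2$.

\begin{thm}\label{thm2}
For every $0<\varepsilon<1$ there is a constant $M$ such that the following hold whenever $n\geq Mk$.
\\$(i)$ $\rho(n,k)\leq\sqrt{(2+\varepsilon)kn}$.
\\$(ii)$ If $k\geq M\log n$, then $\rho(n,k)\geq\sqrt{(2-\varepsilon)kn}$.
\end{thm}

In particular, $\rho(n,k)=\Theta(\sqrt{kn})$ for all $3\leq k\leq n/2$. Taking $\varepsilon=1/2$ and $M\geq 20$, we see from (\ref{eq:crude}) that $G_{n,k}$ is not extremal when $Mk\leq n\leq e^{k/M}$. So the bound on $n$ in Theorem~\ref{thm1} is best possible apart from the value of $C$.

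We prove Theorem~\ref{thm1} in Section~\ref{sec2} and Theorem~\ref{thm2} in Section~\ref{sec3}. Section~\ref{sec4} contains two applications, and Section~\ref{sec5} describes the ranges of $n$ and $k$ that remain open.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}
We use the following edge bound.

\begin{lem}[\cite{CJMM}]\label{lem:cjmm}
There is an absolute constant $C_0$ such that, for $k\leq m/2$, every graph of order $m$ with average degree at least $C_0k\log(m/k)$ has a $k$-regular subgraph.
\end{lem}

Fix an absolute constant $C_1$ such that
\begin{equation}\label{eq:C1}
4C_0\sum_{i\geq h}(i+1)2^{-i/2}\leq C_12^{-h/3}\quad\mbox{for all } h\geq1 .
\end{equation}
For $G\in\mathcal{G}_{n,k}$, let $x$ be a nonnegative unit eigenvector for $\rho(G)$, and order the vertices so that $x_{v_1}\geq\cdots\geq x_{v_n}$. Let $L_i$ consist of the first $\min\{2^ik,n\}$ vertices. Then
\begin{equation}\label{eq:entry}
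x_v\leq(2^ik)^{-1/2}\quad\mbox{for } v\notin L_i .
\end{equation}
Put $f_i(v)=\sum_{u\in N(v)\cap L_i}x_u$.

\begin{lem}\label{lem:tail}
Let $G\in\mathcal{G}_{n,k}$ and $h\geq1$. Then fewer than $2^hk$ vertices outside $L_h$ have at least $2C_0hk$ neighbors in $L_h$, and
\begin{equation}\label{eq:main}
\rho(G)\leq 2\sum_{v\notin L_h}x_vf_h(v)+2^hk+2C_12^{-h/3}\sqrt{kn}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cjmm}, after adding isolated vertices if necessary, a set of at most $2^{i+1}k$ vertices spans fewer than $C_0(i+1)2^ik^2$ edges. If the first assertion failed, then $L_h$ together with $2^hk$ further vertices would span at least $2C_0h2^hk^2\geq C_0(h+1)2^hk^2$ edges, a contradiction.

Let $V_i=L_{i+1}\setminus L_i$, so that $|V_i|\leq 2^ik$. Suppose that $h\leq i\leq j$ and $V_j\neq\emptyset$. Then $2^jk<n$. Split $V_j$ into at most $2^{j-i}$ sets of size at most $2^ik$, and apply the edge bound to the union of $V_i$ with each of them. This shows that at most $C_0(i+1)2^jk^2$ edges have one end in $V_i$ and the other in $V_j$. Each such edge $uv$ has $x_ux_v\leq 2^{-(i+j)/2}/k$ by (\ref{eq:entry}). Since $\sum_{j:\,2^jk<n}2^{j/2}\leq4\sqrt{n/k}$, we obtain from (\ref{eq:C1}) that
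$$\sum_{uv\in E(G-L_h)}x_ux_v\leq 4C_0\sqrt{kn}\sum_{i\geq h}(i+1)2^{-i/2}\leq C_12^{-h/3}\sqrt{kn}.$$
The edges inside $L_h$ contribute at most $|L_h|\leq 2^hk$ to $\rho(G)=2\sum_{uv\in E(G)}x_ux_v$, and (\ref{eq:main}) follows.
\end{proof}

In the rest of this section, $C$ is a sufficiently large absolute constant and $n\geq C^k$. Thus $n$ is large and $k\leq\log n$. The constants implied by $O(\cdot)$ do not depend on $n$, $k$ or $C$.

The next lemma gives the coarse structure of an extremal graph. Locating a few large eigenvector entries and then reattaching the other vertices is a method of Tait and Tobin~\cite{TT}, also used in~\cite{BDT}. Here the number of edges may be superlinear, so we treat the entries scale by scale.

\begin{lem}\label{lem:structure}
If $G\in\mathcal{G}_{n,k}$ and $\rho(G)=\rho(n,k)$, then $G$ contains $K_{k-1,n-k+1}$.
\end{lem}

\begin{proof}
Let $\rho=\rho(G)$ and $X=\{v_1,\ldots,v_{k-1}\}$. Since $K_{k-1,n-k+1}\in\mathcal{G}_{n,k}$, we have
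\begin{equation}\label{eq:lower}
\rho\geq(1-k/n)\sqrt{(k-1)n}.
\end{equation}
For $1\leq j\leq k$, let $h_j=\lfloor(\log_2n)/(4j)\rfloor$, and let $h=h_1$. Then $h_j\geq11$ and $\frac12n^{1/(4j)}<2^{h_j}\leq n^{1/(4j)}$. Define $a,b\geq0$ by $a^2=\sum_{u\in X}x_u^2$ and $b^2=\sum_{v\notin L_h}x_v^2$.

Call a vertex $v\notin L_h$ \textit{exceptional} if one of the following holds:
\\(E1) for some $1\leq j\leq k$, it has $k$ neighbors in $L_{h_j}$, at most $j$ of which lie outside $L_{11}$;
\\(E2) for some $1\leq i\leq h$, it has at least $2C_0ik$ neighbors in $L_i$.
\\The number of $k$-subsets of $L_{h_j}$ with at most $j$ elements outside $L_{11}$ is at most
$$2^{|L_{11}|}\Big(\frac{e\,2^{h_j}k}{j}\Big)^j\leq 2^{2048k}e^kn^{1/4}.$$
Each of these sets has at most $k-1$ common neighbors, because $G$ contains no $K_{k,k}$. By Lemma~\ref{lem:tail}, at most $2^{h+1}k$ vertices satisfy (E2). Hence the set $B$ of exceptional vertices satisfies
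$$|B|\leq k^22^{2048k}e^kn^{1/4}+2kn^{1/4}\leq n^{1/3}.$$

Let $v\notin L_h\cup B$, and let $d=|N(v)\cap L_{11}|$. Since (E1) fails, $d\leq k-1$. Put $j=k-d$. The neighbors of $v$ in $L_{11}$ contribute at most $a\sqrt d$ to $f_h(v)$. Again since (E1) fails, $v$ has at most $j-1$ neighbors in $L_{h_j}\setminus L_{11}$, and by (\ref{eq:entry}) they contribute at most $(j-1)/(40\sqrt k)$. If $j=1$, then there are no further neighbors in $L_h$. If $j\geq2$, then, as (E2) fails, the neighbors in $L_h\setminus L_{h_j}$ contribute at most
$$\sum_{i\geq h_j}2C_0(i+1)k(2^ik)^{-1/2}\leq C_12^{-h_j/3}\sqrt k\leq 2C_1C^{-k/(12j)}\sqrt k\leq\frac{j}{80\sqrt k}\leq\frac{j-1}{40\sqrt k}.$$
Here we used that $2C_1C^{-t/12}\leq1/(80t)$ for all $t\geq1$ when $C$ is large. Since $\sqrt{k-1}-\sqrt d\geq(j-1)/(2\sqrt k)$, we conclude that
$$f_h(v)\leq a\sqrt d+\tfrac1{10}\big(\sqrt{k-1}-\sqrt d\big)\leq\max\{a,\tfrac1{10}\}\sqrt{k-1}.$$
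For $v\in B$ we use $f_h(v)\leq|L_h|^{1/2}\leq n^{1/8}\sqrt k$. Now (\ref{eq:main}) and the Cauchy--Schwarz inequality give
$$\rho\leq\Big(2b\max\{a,\tfrac1{10}\}+O(n^{-1/12})\Big)\sqrt{(k-1)n}.$$
Comparing with (\ref{eq:lower}), we get $a>1/10$ and $a^2+b^2\geq2ab\geq1-O(n^{-1/12})$. As $v_k\in L_h\setminus X$, we have $x_{v_k}^2\leq1-a^2-b^2$, and therefore
\begin{equation}\label{eq:small}
x_v=O(n^{-1/24})\quad\mbox{for all } v\notin X.
\end{equation}

By Lemma~\ref{lem:cjmm}, every subgraph of $G$ has a vertex of degree less than $D=\max\{2k,C_0k\log n\}=O(\log^2n)$. So $G$ has an orientation with all outdegrees at most $D$. Summing over the tails of the edges and using (\ref{eq:small}), we find that
$$\sum_{uv\in E(G-X)}x_ux_v=O(Dn^{-1/24}\sqrt n)=O(n^{1/2-1/25}).$$
Let $\sigma=\sum_{u\in X}x_u$ and $\beta=\sqrt{1-a^2}$. Then $\rho\leq k+2\sigma\beta\sqrt n+O(n^{1/2-1/25})$, and so by (\ref{eq:lower}),
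$$\sum_{u\in X}\Big(x_u-\frac{\beta}{\sqrt{k-1}}\Big)^2=1-\frac{2\sigma\beta}{\sqrt{k-1}}=O(n^{-1/25}).$$
Since $\beta\geq b\geq ab\geq1/3$, it follows that $x_u\geq1/(4\sqrt k)$ for all $u\in X$.

Let $W$ be the set of common neighbors of $X$, and let $Z=V(G)\setminus(X\cup W)$. A vertex of $Z$ has at most $k-1$ neighbors in $W$, since $G$ contains no $K_{k,k}$. Form $G'$ from $G$ by deleting all edges that meet $Z$ and then joining $Z$ completely to $X$. The vertices of $Z$ have degree $k-1$ in $G'$ and so lie in no $k$-regular subgraph. Thus $G'\in\mathcal{G}_{n,k}$. Each vertex of $Z$ gains at least one neighbor in $X$. Charging each edge inside $Z$ to its tail, we obtain
$$x^T\big(A(G')-A(G)\big)x\geq2\sum_{v\in Z}x_v\Big(\frac1{4\sqrt k}-(D+k)\,O(n^{-1/24})\Big)\geq\frac1{4\sqrt k}\sum_{v\in Z}x_v.$$
On the other hand, $\rho(G')\leq\rho$. Hence $\sum_{v\in Z}x_v=0$, and $x$ is an eigenvector for $\rho(G')$. Since $G'$ is connected, $x$ is positive. Therefore $Z=\emptyset$.
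\end{proof}

We now study the joins $R\vee H$ in which $R$ has order $k-1$.

\begin{lem}\label{lem:free}
The graph $G_{n,k}$ has no $k$-regular subgraph.
\end{lem}

\begin{proof}
For even $k$, all but $k-1$ vertices have degree $k-1$, and the statement is clear. Let $k$ be odd, and suppose that $J$ is a $k$-regular subgraph. Let $X=V(K_{k-2}\cup K_1)$ and $Y=V(J)\setminus X$. Then $J[Y]$ is a nonempty forest, so it has a vertex of degree at most $1$. This vertex is adjacent in $J$ to all of $X$, whence $X\subseteq V(J)$. The vertex of the $K_1$ has all its $k$ neighbors in $Y$. Both $|V(J)|$ and $|X|$ are even, so $|Y|\geq k+1$. The components of $F_{n-k+1,k}$ have order at most $k$, and hence $J[Y]$ has at most $|Y|-2$ edges. The number of edges of $J$ between $X$ and $Y$ is then at least
$$k|Y|-2(|Y|-2)\geq(k-2)(k+1)+4>k|X|,$$
which is impossible.
\end{proof}

\begin{lem}\label{lem:config}
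Suppose that $R$ has order $k-1$ and $R\vee H$ has no $k$-regular subgraph. Then $H$ contains none of the following:
\\$(i)$ a graph with $k+1$ vertices, $k$ edges and no isolated vertex;
\\$(ii)$ a $2$-regular graph of order $k$;
\\$(iii)$ a matching with $\lfloor k/2\rfloor$ edges, provided that $k$ is even or $R$ has a perfect matching.
\\Moreover, every component of $H$ has order at most $k$, and at most $k^2$ components of $H$ contain a cycle.
\end{lem}

\begin{proof}
Let $J$ be a graph as in $(i)$. Then $\sum_{v\in V(J)}(d_J(v)-1)=k-1$, so $V(R)$ can be partitioned into sets $R_v$ with $|R_v|=d_J(v)-1$. Joining each $v\in V(J)$ to $V(R)\setminus R_v$ extends $J$ to a $k$-regular graph. A graph as in $(ii)$ becomes $k$-regular when it is joined to $k-2$ vertices of $R$. A matching as in $(iii)$ becomes $k$-regular when it is joined to $V(R)$ if $k$ is even, and to a perfect matching of $R$ if $k$ is odd.

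By $(i)$, $H$ has no subtree of order $k+1$, which bounds the order of the components. If more than $k^2$ components contain cycles, then $H$ has $k$ disjoint cycles of a common length $\ell\leq k$. Write $k=q\ell+r$ with $0\leq r<\ell$. If $r=0$, then $q$ of these cycles contradict $(ii)$. Otherwise, $q$ of the cycles and a path of order $r+1$ in another one contradict $(i)$.
\end{proof}

The following is a case of a theorem of Erd\H{o}s and Gallai~\cite{EG}. We include a proof in order to record the cases of equality.

\begin{lem}\label{lem:pm}
A graph of order $2a\geq 2$ with no perfect matching has at most $\binom{2a-1}{2}$ edges. Equality holds only for $K_{2a-1}\cup K_1$ and, when $a=2$, for $K_{1,3}$.
\end{lem}

\begin{proof}
By Tutte's theorem, the deletion of some $s\leq a-1$ vertices leaves at least $s+2$ odd components. So at least $\phi(s)=\binom{s+1}2+(s+1)(2a-2s-1)$ edges are missing. The function $\phi$ is strictly concave, with $\phi(0)=2a-1$ and $\phi(a-1)=2a-1+(a-1)(a-2)/2$. Hence at least $2a-1$ edges are missing, and equality requires $s=0$ or $(a,s)=(2,1)$. These cases give the two stated graphs.
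\end{proof}

For a graph $F$, let $|F|$ be its order, $\bar d(F)$ its average degree, and $w_i(F)$ its number of walks of length $i$. For $z>\rho(F)$, put
$$\Gamma_F(z)=\mathbf 1^T(zI-A(F))^{-1}\mathbf 1=\sum_{i\geq0}\frac{w_i(F)}{z^{i+1}}.$$
This function decreases in $z$ and is additive over components. It is the coronal of~\cite{MM}, and Zhang~\cite{Zhang} used walk series of this kind to compare spectral radii of joins. The next lemma collects the standard facts that we need.

\begin{lem}\label{lem:join}
$(i)$ If $\rho=\rho(R\vee H)$, then $\Gamma_R(\rho)\Gamma_H(\rho)=1$.
\\$(ii)$ If $F$ has maximum degree at most $k$ and $z\geq2k$, then
$$\Gamma_F(z)=\frac{|F|}{z}\Big(1+\frac{\bar d(F)}{z}+O\Big(\frac{k^2}{z^2}\Big)\Big).$$
$(iii)$ Suppose that $F$ and $F'$ have order at most $2k$ and maximum degree at most $k$. If $(w_0,w_1,w_2,w_3)$ is lexicographically larger for $F'$ than for $F$, then $\Gamma_{F'}(z)>\Gamma_F(z)$ for all $z>4k^5$.
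\end{lem}

\begin{proof}
Split the Perron vector of $R\vee H$ into its parts $y$ on $R$ and $y'$ on $H$. Then $(\rho I-A(R))y=(\mathbf 1^Ty')\mathbf 1$, and so $\mathbf 1^Ty=\Gamma_R(\rho)\,\mathbf 1^Ty'$. Likewise $\mathbf 1^Ty'=\Gamma_H(\rho)\,\mathbf 1^Ty$, and $(i)$ follows. Part $(ii)$ holds because $w_i(F)\leq|F|k^i$. In $(iii)$, if the first difference occurs at $i\leq3$, then
$$\Gamma_{F'}(z)-\Gamma_F(z)\geq z^{-i-1}-\sum_{j>i}2k^{j+1}z^{-j-1}\geq z^{-i-1}\big(1-4k^{i+2}/z\big)>0.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Let $G\in\mathcal{G}_{n,k}$ have spectral radius $\rho=\rho(n,k)$. It suffices to show that $G\cong G_{n,k}$. By Lemma~\ref{lem:structure}, $G=R\vee H$ with $|R|=k-1$ and $|H|=N=n-k+1$. By Lemma~\ref{lem:config}, $H$ has maximum degree less than $k$. Write $G_{n,k}=R^*\vee H^*$ as in its definition. Lemma~\ref{lem:free} gives $\rho\geq\rho(G_{n,k})\geq\sqrt n$. Hence, by Lemma~\ref{lem:join}$(i)$,
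\begin{equation}\label{eq:gamma}
\Gamma_R(\rho)\Gamma_H(\rho)=1\geq\Gamma_{R^*}(\rho)\Gamma_{H^*}(\rho).
\end{equation}
By Lemma~\ref{lem:join}$(ii)$, this implies
\begin{equation}\label{eq:avg}
\bar d(R)+\bar d(H)\geq\bar d(R^*)+\bar d(H^*)-O(k^2/\sqrt n).
\end{equation}
We also note that if $H$ has no matching with $\lfloor k/2\rfloor$ edges, then it has fewer than $k$ nontrivial components, and so $\bar d(H)\leq2k^3/N<k^{-3}$.

Suppose first that $k$ is even. By Lemma~\ref{lem:config}$(iii)$ and (\ref{eq:avg}), $\bar d(R)\geq k-2-2k^{-3}$. A missing edge lowers $\bar d(R)$ by $2/(k-1)$, so $R=K_{k-1}$. An edge of $H$ would now give a $K_{k+1}$. Thus $H$ has no edges, and $G\cong G_{n,k}$.

From now on let $k$ be odd. Then $\bar d(R^*)=k-4+\frac2{k-1}$ and $\bar d(H^*)\geq2-\frac2k-\frac2N$. So (\ref{eq:avg}) yields
\begin{equation}\label{eq:odd}
\bar d(R)+\bar d(H)\geq\bar d(R^*)+2-\frac2k-\frac1{k^3}=k-2+\frac2{k(k-1)}-\frac1{k^3}.
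\end{equation}
Since $\bar d(R)\leq k-2$, we have $\bar d(H)>k^{-3}$, and hence $H$ has a matching with $(k-1)/2$ edges. By Lemma~\ref{lem:config}$(iii)$, $R$ has no perfect matching. By Lemma~\ref{lem:pm}, either $R\cong R^*$, or $R$ has fewer edges than $R^*$, or $k=5$ and $R\cong K_{1,3}$. In the last case $(w_0,w_1,w_2,w_3)$ equals $(4,6,12,18)$ for $R$ and $(4,6,12,24)$ for $R^*$. Lemma~\ref{lem:join}$(iii)$ therefore gives
\begin{equation}\label{eq:R}
\Gamma_R(\rho)\leq\Gamma_{R^*}(\rho),\quad\mbox{with equality only if } R\cong R^*.
\end{equation}
Moreover $\bar d(R)\leq\bar d(R^*)$, so $\bar d(H)\geq2-2/k-k^{-3}$ by (\ref{eq:odd}).

We claim that $H$ is a forest. Suppose that it has a cycle of length $\ell$. By Lemma~\ref{lem:config}, $3\leq\ell\leq k-1$, and in particular $k\geq5$. If another component had a subtree of order $k+1-\ell$, then this subtree and the cycle would contradict Lemma~\ref{lem:config}$(i)$. So all other components have order at most $k-3$. The components with cycles have at most $k^4$ edges in total. Hence
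$$\bar d(H)\leq2-\frac2{k-3}+\frac{2k^4}N<2-\frac2k-\frac1{k^3},$$
a contradiction. This proves the claim.

Every edge $uv$ of a tree $T$ of order $p$ satisfies $d(u)+d(v)\leq p$. Thus $w_2(T)\leq p(p-1)$, with equality only for the star. By Lemma~\ref{lem:join}$(iii)$, replacing a component of $H$ that is not a star by a star of the same order increases $\Gamma_H(\rho)$. Next, replace two stars of orders $p\leq q<k$ by stars of orders $p-1$ and $q+1$. If $p=1$, then $w_1$ increases. If $p\geq2$, then $w_1$ is unchanged and $w_2$ increases by $2(q-p+1)$. In both cases $\Gamma_H(\rho)$ increases. These operations transform $H$ into $F_{N,k}=H^*$, and therefore
\begin{equation}\label{eq:H}
\Gamma_H(\rho)\leq\Gamma_{H^*}(\rho),\quad\mbox{with equality only if } H\cong H^*.
\end{equation}
By (\ref{eq:gamma}), equality holds in both (\ref{eq:R}) and (\ref{eq:H}). Hence $G\cong G_{n,k}$.
\end{proof}

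\section{Proof of Theorem~\ref{thm2}}\label{sec3}
The constant $2$ comes from the integral $\int_0^\infty\min\{1,k^2/s^2\}\,ds=2k$. It appears in both the upper and the lower bound. For vertex sets $X$ and $Y$ on opposite sides of a bipartite graph, let $e(X,Y)$ be the number of edges between them. We need Ore's criterion for bipartite factors.

\begin{lem}[\cite{Ore}]\label{lem:ore}
A bipartite graph with parts $P$ and $Q$, both of size $t$, has a spanning $k$-regular subgraph if and only if $e(X,Y)\geq k(|X|+|Y|-t)$ for all $X\subseteq P$ and $Y\subseteq Q$.
\end{lem}

The next lemma is the main step in the upper bound. Its proof begins with an energy argument of the type used for the weak regularity lemma of Frieze and Kannan~\cite{FK}.

\begin{lem}\label{lem:key}
For all $0<\varepsilon<1$ and $K\geq1$ there is a constant $M_0$ such that the following holds for $k\geq M_0$. Let $F$ be a bipartite graph with parts $L$ and $B$, where $|L|\leq Kk$ and $|B|\geq M_0k$. Suppose that some unit vector $y\in\mathbb R^L$ satisfies $\sum_{u\in N(v)}y_u\geq\sqrt{2(1+\varepsilon)k}$ for every $v\in B$. Then $F$ has a $k$-regular subgraph.
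\end{lem}

\begin{proof}
Let $\ell=Kk$, $\delta=\varepsilon/(3K)$, $\gamma=\delta^6/(5K)$ and $M_0=Ke^{1/\gamma^2}$. For $v\in B$, let $a_v\in\{0,1\}^L$ be the indicator vector of $N(v)$. For a nonempty set $Y\subseteq B$, let $p(Y)$ be the average of the vectors $a_v$ with $v\in Y$. Choose a nonempty set $B'\subseteq B$ that maximizes
$$\|p(B')\|^2+\gamma^2\ell\log|B'|.$$
Since $0\leq\|p(Y)\|^2\leq\ell$ for all $Y$, we have $|B'|\geq e^{-1/\gamma^2}|B|\geq\ell$. Write $p=p(B')$ and $z_v=a_v-p$.

Let $B'=Y\cup Y'$ be a partition into nonempty sets, and let $\mu=|Y|/|B'|$. By the choice of $B'$,
\begin{align*}
\mu\|p(Y)-p\|^2&\leq\mu\|p(Y)\|^2+(1-\mu)\|p(Y')\|^2-\|p\|^2\\
&\leq\gamma^2\ell\Big(\mu\log\frac1\mu+(1-\mu)\log\frac1{1-\mu}\Big)\leq\gamma^2\ell.
\end{align*}
Hence $\|\sum_{v\in Y}z_v\|\leq\gamma\sqrt\ell\,|B'|$ for every $Y\subseteq B'$. Fix $w\in B'$, and apply this to the two sets on which $\langle z_v,z_w\rangle$ is positive and negative. As $\|z_w\|\leq\sqrt\ell$, we get $\sum_{v\in B'}|\langle z_v,z_w\rangle|\leq2\gamma\ell|B'|$. So the average of $|\langle z_v,z_w\rangle|$ over pairs of distinct vertices of $B'$ is at most $4\gamma\ell$.

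Let $k'=(1+\varepsilon)k$, and let $p_1\geq p_2\geq\cdots$ be the entries of $p$. The hypothesis gives $\|p\|^2\geq\langle p,y\rangle^2\geq2k'$. If $tp_t<k'$ for all $t$, then
$$\|p\|^2<\int_0^\infty\min\{1,(k'/s)^2\}\,ds=2k',$$
a contradiction. So there are an integer $t$ and a set $P\subseteq L$ of size $t$ on which all entries of $p$ are at least $q=k'/t$. Note that $k'\leq t\leq\ell\leq Kt$ and $t\geq M_0\geq1/\gamma$.

By averaging, there is a set $Q\subseteq B'$ of size $t$ such that the sum of $|\langle z_v,z_w\rangle|$ over ordered pairs of distinct vertices of $Q$ is at most $4\gamma\ell t^2$. For every $Y\subseteq Q$ we then have
$$\Big\|\sum_{v\in Y}z_v\Big\|^2\leq t\ell+4\gamma\ell t^2\leq5\gamma Kt^3=\delta^6t^3.$$
Taking the inner product with the indicator vector of a set $X\subseteq P$, we obtain
\begin{equation}\label{eq:dense}
e(X,Y)\geq q|X||Y|-\delta^3t^2\quad\mbox{for all } X\subseteq P,\ Y\subseteq Q.
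\end{equation}

By (\ref{eq:dense}), each of $P$ and $Q$ has at most $\delta^2t$ vertices with fewer than $(q-\delta)t$ neighbors in the other set. Delete these vertices, and then delete further vertices from one side until both sides have the same size $t'\geq(1-\delta)t$. Since $3\delta t\leq\varepsilon k$, the resulting bipartite graph $F'$ has minimum degree at least
$$(q-2\delta)t\geq k+\delta t.$$
Let $X$ and $Y$ be subsets of the two sides of $F'$ with $|X|+|Y|>t'$, and assume by symmetry that $|X|\leq|Y|$. If $|X|<\delta t$, then $t'-|Y|<\delta t$. So every vertex of $X$ has at least $k$ neighbors in $Y$, and $e(X,Y)\geq k|X|\geq k(|X|+|Y|-t')$. If $|X|\geq\delta t$, then (\ref{eq:dense}) gives
$$e(X,Y)\geq(q-\delta)|X||Y|\geq(q-\delta)t'(|X|+|Y|-t')\geq k(|X|+|Y|-t'),$$
because $(q-\delta)t'\geq(q-2\delta)t\geq k$. By Lemma~\ref{lem:ore}, $F'$ has a spanning $k$-regular subgraph.
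\end{proof}

For the lower bound we use a random bipartite graph whose degrees on one side vary over many scales. This idea goes back to the constructions in~\cite{PRS,CJMM}.

\begin{lem}\label{lem:random}
For every $0<\varepsilon\leq1/2$ there is a constant $M$ such that $\rho(n,k)^2\geq2(1-\varepsilon)^6kn$ whenever $n\geq Mk$ and $k\geq M\log n$.
\end{lem}

\begin{proof}
Let $K=\lceil1/\varepsilon\rceil$ and $N=n-Kk$. We take $M$ large in terms of $\varepsilon$, so that in particular $N\geq(1-\varepsilon)n$ and $k\geq1/\varepsilon$. Take vertices $u_1,\ldots,u_{Kk}$ and a set $B$ of $N$ further vertices. Join $u_t$ to each vertex of $B$ independently with probability
$$p_t=(1-\varepsilon)\min\{1,k/t\},$$
and call the resulting bipartite graph $G$.

Suppose that $G$ has a $k$-regular subgraph. Its two sides have the same size $b$, where $k\leq b\leq Kk$. Let $Y$ be its side in $B$, and let $X$ consist of the $\lceil\varepsilon b/2\rceil$ vertices of largest index on the other side. Every $u_t\in X$ has $t>(1-\varepsilon/2)b$, and hence $p_t\leq(1-\varepsilon/2)k/b$. On the other hand, $e(X,Y)\geq k|X|$. For a fixed pair $(X,Y)$ with these sizes and these bounds on $p_t$, the variable $e(X,Y)$ is a sum of $b|X|$ independent indicators with mean at most $(1-\varepsilon/2)k|X|$. By Hoeffding's inequality~\cite{Hoeffding},
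$$\Pr\big(e(X,Y)\geq k|X|\big)\leq\exp\Big(-\frac{\varepsilon^2k^2|X|}{2b}\Big)\leq\exp\Big(-\frac{\varepsilon^3k^2}4\Big).$$
There are at most $(2n+2)^{Kk}$ such pairs. Since $k\geq M\log n$, the probability that $G$ has a $k$-regular subgraph is less than $1/2$.

Every $p_t$ is at least $1/(2K)$. By Hoeffding's inequality again, the probability that $d(u_t)<(1-\varepsilon)p_tN$ for some $t$ is at most $n\exp(-\varepsilon^2N/(2K^2))<1/2$. So some outcome $G\in\mathcal{G}_{n,k}$ has $d(u_t)\geq(1-\varepsilon)p_tN$ for all $t$. Applying $A(G)$ to the indicator vector of $B$, we get
\begin{align*}
\rho(G)^2\geq\frac1N\sum_td(u_t)^2&\geq(1-\varepsilon)^4N\Big(k+\int_{k+1}^{Kk+1}\frac{k^2}{s^2}\,ds\Big)\\
&\geq(1-\varepsilon)^4N\Big(2k-1-\frac kK\Big)\geq2(1-\varepsilon)^6kn.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Part $(ii)$ follows from Lemma~\ref{lem:random} applied with $\varepsilon/12$.

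For part $(i)$, put $\eta=\varepsilon/20$. Choose $h\geq1$ with $2C_12^{-h/3}\leq\eta$, let $K=2^h$, and let $M_0$ be given by Lemma~\ref{lem:key} for $\eta$ and $K$. Let $M$ be sufficiently large. If $k<M_0$, then $n\geq C^k$, and Theorem~\ref{thm1} and (\ref{eq:crude}) give $\rho(n,k)\leq\sqrt{kn}+k\leq\sqrt{2kn}$.

Now let $k\geq M_0$ and $G\in\mathcal{G}_{n,k}$. With the notation of Lemma~\ref{lem:tail}, define $a>0$ and $b\geq0$ by $a^2=\sum_{u\in L_h}x_u^2$ and $a^2+b^2=1$. Let
$$B=\Big\{v\notin L_h: f_h(v)\geq a\sqrt{2(1+\eta)k}\Big\}.$$
Lemma~\ref{lem:key}, applied with $L=L_h$ and $y=(x_u/a)_{u\in L_h}$, shows that $|B|<M_0k$. Every vertex $v$ satisfies $f_h(v)^2\leq a^2Kk$, and hence
$$\sum_{v\notin L_h}f_h(v)^2\leq a^2\big(2(1+\eta)kn+M_0Kk^2\big)\leq a^2(2+3\eta)kn.$$
By (\ref{eq:main}), the Cauchy--Schwarz inequality and $2ab\leq1$,
$$\rho(G)\leq\sqrt{(2+3\eta)kn}+Kk+\eta\sqrt{kn}\leq\big(\sqrt{2+3\eta}+2\eta\big)\sqrt{kn}\leq\sqrt{(2+\varepsilon)kn}.\qedhere$$
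\end{proof}

\section{Some applications}\label{sec4}

\subsection{The degrees of regular subgraphs}
R\"odl and Wysocka~\cite{RW} asked how large a degree a regular subgraph is guaranteed to have in a graph of given order and size. For a given order and spectral radius, our theorems give the answer up to a factor $1+o(1)$.

\begin{pro}
For every $0<\varepsilon<1/2$ there is $\eta>0$ such that the following hold for every graph $G$ of order $n$ and spectral radius $\rho\leq\eta n$.
\\$(i)$ $G$ has a $k$-regular subgraph for every $3\leq k\leq(1/2-\varepsilon)\rho^2/n$.
\\$(ii)$ If $\rho\leq\eta\sqrt{n\log n}$, then $G$ has a $k$-regular subgraph for every $3\leq k\leq(1-\varepsilon)\rho^2/n$.
\end{pro}

\begin{proof}
In both parts $k\leq\eta^2n$. In $(i)$, Theorem~\ref{thm2} gives $\rho(n,k)^2\leq(2+\varepsilon)kn<\rho^2$ when $\eta$ is small. In $(ii)$, we have $k\leq\eta^2\log n$, and so $n\geq C^k$ when $\eta$ is small. Then Theorem~\ref{thm1} and (\ref{eq:crude}) give $\rho(n,k)\leq(1+\eta)\sqrt{kn}<\rho$.
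\end{proof}

By Theorem~\ref{thm2}$(ii)$, the constant $1/2$ is best possible throughout the range $\sqrt{n\log n}\ll\rho\ll n$. The graphs $K_{k-1,n-k+1}$ show that the constant $1$ in $(ii)$ is best possible.

\subsection{Regular subgraphs of degree at least $k$}
The extremal graph does not change if we forbid all degrees from $k$ on.

\begin{pro}
For $n\geq C^k$, the graph $G_{n,k}$ is the unique graph with the maximum spectral radius among the graphs of order $n$ that have no regular subgraph of degree at least $k$.
\end{pro}

\begin{proof}
By Theorem~\ref{thm1} and Lemma~\ref{lem:free}, it suffices to show that $G_{n,k}$ has no subgraph of minimum degree greater than $k$. The graph $G_{n,k}$ is the join of a graph of order $k-1$ with a forest. So every subgraph either has at most $k-1$ vertices, or contains a vertex of the forest whose degree in that subgraph is at most $k$.
\end{proof}

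\section{Concluding remarks}\label{sec5}
Theorems~\ref{thm1} and \ref{thm2} determine $\rho(n,k)$ exactly for $k\leq\log n/\log C$, and asymptotically for $\log n\ll k\ll n$. Two ranges remain in which we know $\rho(n,k)$ only up to a constant factor.

The first is the transition at $k=\Theta(\log n)$. There $\rho(n,k)^2/(kn)$ lies between $1-o(1)$ and $2+o(1)$.

\begin{prob}
For fixed $c>0$, determine the limit of $\rho(\lfloor e^{ck}\rfloor,k)^2/(ke^{ck})$ as $k\to\infty$, if it exists.
\end{prob}

The limit equals $1$ for $c>\log C$ by Theorem~\ref{thm1}. By Theorem~\ref{thm2}, the lower and upper limits both tend to $2$ as $c\to0$.

The second range is the dense one. In it the edges among the vertices with large eigenvector entries are no longer negligible, and (\ref{eq:main}) is too weak.

\begin{prob}
For fixed $0<\alpha<1$, determine $\rho(n,\lfloor\alpha n\rfloor)$ asymptotically as $n\to\infty$.
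\end{prob}

\end{document}
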